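\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stable target patterns in homogeneous $\lambda-\omega$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homogeneous reaction-diffusion system in the plane, with two species, equal diffusion coefficients and a single limit cycle, can sustain a stable target pattern with no impurity at its centre. This happens for an open set of $\lambda-\omega$ systems, including polynomial ones, and the patterns are nonlinearly stable under all small bounded perturbations.
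\end{abstract}

\maketitle

\section{Introduction}

Target patterns are concentric waves emitted periodically by a small region of an oscillatory medium. They have been known in chemistry since the experiments of Zaikin and Zhabotinsky \cite{ZZ}. In many experiments there is an impurity at the centre, and it is an old question whether a homogeneous medium can sustain a stable pattern of this kind by itself. The classical setting for this question is that of $\lambda-\omega$ systems \cite{KH73}. Taking the two concentrations as the real and imaginary parts of a function $A(x,t)$, these are
\begin{equation}\label{pde}
A_t=\Delta A+\big(\lambda(|A|)+i\omega(|A|)\big)A,\qquad x\in\R^2 .
\end{equation}
We always take $\lambda$ and $\omega$ to be real, even and of class $C^\infty(\R)$, so that the reaction term is smooth. The condition
\begin{itemize}
\item[(A)] $\lambda>0$ on $[0,1)$, $\lambda<0$ on $(1,\infty)$, $\lambda'(1)<0$ and $\omega>0$
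\end{itemize}
ensures that the reaction has a single limit cycle, which attracts every nonzero state.

Let $(r,\varphi)$ be polar coordinates. A \emph{target pattern} is a solution of the form
\begin{equation}\label{ansatz}
A=e^{i\Omega t}A_*(x),\qquad A_*(x)=f(r)\exp\Big(-i\int_0^r v(\rho)\,d\rho\Big),
\end{equation}
with $\Omega>0$, whose amplitude $f$ and local wavenumber $v$ are positive for $r>0$ and satisfy
\begin{align}
&f''+\frac{f'}{r}+f\big(\lambda(f)-v^2\big)=0,\qquad
v'+\frac vr+2\frac{f'}{f}v+\Omega-\omega(f)=0,\label{ode}\\
&f(0)>0,\quad f'(0)=v(0)=0,\quad \lim_{r\to\infty}(f,f',v)=(f_\infty,0,k),\quad f_\infty,k>0.\label{bc}
\end{align}

Kopell and Howard \cite{KH81} constructed target patterns for a class of $\lambda-\omega$ systems, and Scheel \cite{Sch} studied their bifurcation in general systems. These works do not establish stability, and the numerical tests of Ermentrout and Rinzel \cite{ER} on the one-dimensional analogues pointed to instability. Most of the theory has dealt instead with patterns driven by an impurity. This is the case of the asymptotic analyses of Tyson and Fife \cite{TF} and Hagan \cite{Ha}, and of the theorems of Kopell \cite{Ko}, Koll\'ar and Scheel \cite{KS} and Jaramillo \cite{Ja}.

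Stable wave sources have been seen in simulations of other homogeneous models. The work closest to ours is that of Stich, Ipsen and Mikhailov \cite{SIM}, where earlier simulations are also discussed. They couple an oscillation to a third, bistable field, so that the medium has two stable rhythms, and they find a core whose boundary is held in place by the waves it emits. Their evidence for stability is numerical. On the rigorous side, Beck, Nguyen, Sandstede and Zumbrun \cite{BNSZ1,BNSZ2} prove nonlinear stability of one-dimensional sources, taking spectral stability as a hypothesis. To our knowledge, no target pattern of a homogeneous planar reaction-diffusion system has been proved to be stable, even in the spectral sense.

In this paper we show that the question has an affirmative answer within the class \eqref{pde}, under condition (A). Thus a stable target pattern requires neither an impurity, nor a third species, nor unequal diffusion, nor a second limit cycle. The patterns we find persist under small changes of $\lambda$ and $\omega$. They are stable under perturbations that need not be radial or decay at infinity.

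The paper is arranged in three further sections. Section \ref{sec:main} contains the main result. In Section \ref{sec:lin} we construct the patterns and locate their spectrum, and in Section \ref{sec:nonlin} we prove their nonlinear stability.

\section{Main result: a stable target pattern}\label{sec:main}

We first describe the two linear stability conditions. Far from its centre, a target pattern looks like a plane wave of amplitude $f_\infty$ and wavenumber $k$. The first condition concerns this wave:
\begin{itemize}
\item[(S1)] The numbers $\ell=-f_\infty\lambda'(f_\infty)$ and $q=\omega'(f_\infty)/\lambda'(f_\infty)$ satisfy $q>0$ and $\ell>4k^2(1+q^2)$.
\end{itemize}
The first inequality says that the group velocity $2kq$ points outwards. The second is the stability criterion for plane waves of \cite{KH73}.

Next we write $A=e^{i\Omega t}A_*e^{\xi-i\eta}$ and $\Delta_f=\Delta+2(f'/f)\partial_r$. Equation \eqref{pde} becomes
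\begin{equation}\label{pert}
\begin{split}
\xi_t&=\Delta_f\xi-2v\eta_r+|\nabla\xi|^2-|\nabla\eta|^2+\lambda(fe^\xi)-\lambda(f),\\
\eta_t&=\Delta_f\eta+2v\xi_r+2\nabla\xi\cdot\nabla\eta-\omega(fe^\xi)+\omega(f),
\end{split}
\end{equation}
with linear part
\[
\cL(\xi,\eta)=\big(\Delta_f\xi-2v\eta_r+f\lambda'(f)\xi,\ \ \Delta_f\eta+2v\xi_r-f\omega'(f)\xi\big).
\]
As in the theory of spiral waves \cite{SS}, we use an exponential weight. Let $X=L^2(\R^2,e^{-2|x|}dx)$, for scalar or vector functions. This space contains all bounded functions. The operator $\cL$ is sectorial in $X$, and its domain is the corresponding weighted $H^2$ space. By symmetry, its kernel contains
\begin{equation}\label{kernel}
(0,1),\qquad (f'/f,v)\cos\varphi,\qquad (f'/f,v)\sin\varphi .
\end{equation}
The second condition is:
\begin{itemize}
\item[(S2)] Zero is an eigenvalue of $\cL$ in $X$ of algebraic multiplicity three, and the rest of the spectrum lies in $\{\re\sigma\le-\nu\}$ for some $\nu>0$.
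\end{itemize}

For $\gamma=(\vartheta,x_0)\in\R\times\R^2$ we write $A_\gamma(x)=e^{i\vartheta}A_*(x-x_0)$.

\begin{theorem}\label{main}
There is a pair $(\lambda_0,\omega_0)$ satisfying \emph{(A)} such that the following holds for every pair $(\lambda,\omega)$ sufficiently close to it in $C^2[0,2]$.
\begin{itemize}
\item[(i)] Equation \eqref{pde} has a target pattern \eqref{ansatz} which satisfies \emph{(S1)} and \emph{(S2)}.
\item[(ii)] There are $\eps_0,c,C>0$ such that, if $A(\cdot,0)$ is uniformly continuous and $\eps:=\|A(\cdot,0)-A_*\|_\infty\le\eps_0$, then the solution is global and
\begin{equation}\label{res1}
\sup_{t\ge0}\|A(\cdot,t)-e^{i\Omega t}A_*\|_\infty\le C\eps .
\end{equation}
Moreover, there is $\gamma$ with $|\gamma|\le C\eps$ such that, for $t\ge1$,
\begin{align}
\sup_{|x|\le ct}|A(x,t)-e^{i\Omega t}A_\gamma(x)|&\le C\eps e^{-ct},\label{res2}\\
\big\||A(\cdot,t)|-|A_\gamma|\big\|_\infty+\big\|\nabla\big(A(\cdot,t)/A_\gamma\big)\big\|_\infty&\le C\eps t^{-2/5}.\label{res3}
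\end{align}
\end{itemize}
\end{theorem}

\begin{remark}
The theorem covers polynomial reaction terms with a single limit cycle. Approximate $\lambda_0$ and $\omega_0$ in $C^2[-3,3]$ by even polynomials. Then subtract $(2f/5)^{2n}$ from the first and add it to the second. For large $n$ the new pair is still close to $(\lambda_0,\omega_0)$ in $C^2[0,2]$, and it satisfies \emph{(A)} after a rescaling of $A$.
\end{remark}

\begin{remark}
The functions $\lambda_0$ and $\omega_0$ are not monotone. The core of the pattern stays near the limit cycle, while the emitted waves belong to a second branch of plane waves, of slightly smaller amplitude. The theorem makes no claim about monotone kinetics such as those of the cubic Ginzburg--Landau equation.
\end{remark}

\section{The pattern and its spectrum: proof of Theorem \ref{main}(i)}\label{sec:lin}

We prescribe the profile first and then read $\lambda_0$ and $\omega_0$ from \eqref{ode}. The profile has a layer of width $\delta$ at $r=1$, across which the amplitude drops. As in \cite{SIM}, the layer is held in place by the phase gradient. We locate the spectrum by letting $\delta\to0$, in the spirit of the singular limit method of Nishiura and Fujii \cite{NF}. The linearised amplitude equation is controlled through the equation satisfied by the derivative of the profile, a device used for spiral waves in \cite{ABS}. The proofs of three technical lemmas are postponed to Subsection \ref{sub:lemmas}.

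\subsection{The leading order problem}

We set
\begin{equation}\label{scaling}
f=e^{\delta^2(a-a_c)},\qquad \lambda_0(f)=\Lambda(a),\qquad \omega_0(f)=\Omega+S(a),
\end{equation}
where the constant $a_c$ will be the zero of $\Lambda$. Equations \eqref{ode} become
\begin{equation}\label{LS}
\Lambda(a)=v^2-\delta^2\Big(a''+\frac{a'}{r}+\delta^2a'^2\Big),\qquad
S(a)=v'+\frac vr+2\delta^2a'v .
\end{equation}
Outside the layer we will have $\Lambda(a)=1-a$ and $S(a)=-\kappa a$, with $\kappa$ large. For $\delta=0$ this gives $v'+v/r=\kappa(v^2-1)$, the equation solved by modified Bessel functions in the theory of impurities \cite{Ha}. Accordingly we define
\[
v_0(r)=\frac{K_1(\kappa r)}{K_0(\kappa r)}\quad(r\ge1),\qquad \bar v=v_0(1),\qquad v_0(r)=\bar v r\quad(r\le1),
\]
and $a_0=1-v_0^2$. Recall that $K_1(z)/K_0(z)=1+\frac1{2z}-\frac1{8z^2}+O(z^{-3})$. Hence, for large $\kappa$, the function $v_0$ decreases to $1$ on $[1,\infty)$, $\bar v=1+O(\kappa^{-1})$, and
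\begin{equation}\label{theta}
v_0'(1^-)=\bar v,\qquad v_0'(1^+)=-\theta\bar v,\qquad\text{where }\ \theta=\frac1{2\kappa}+O(\kappa^{-2}).
\end{equation}

For an integer $m\ge0$ let
\[
\cP_m\eta=\eta''+\frac{\eta'}r-\frac{m^2}{r^2}\eta-2\kappa v_0\mathbf 1_{\{r>1\}}\eta' .
\]
The functions $z_0=1$ and $z_1=v_0$ satisfy $\cP_mz_m=0$ for $r\neq1$. We put $z_m=0$ for $m\ge2$. The eigenvalue problem for $\cL$ will reduce to the following one, in which $h$ measures the displacement of the layer and $s$ accounts for generalised eigenfunctions.

\begin{lemma}\label{lem:limit}
The following holds for all sufficiently large $\kappa$. Let $m\ge 0$, $\re\sigma\ge0$ and $h,s\in\mathbb C$. Suppose that $\eta(r)e^{im\varphi}$ and its gradient belong to $X$, and that
\begin{equation}\label{limit}
(\sigma-\cP_m)\eta=sz_m\quad(r\ne1),\qquad \eta'(1^\pm)=h\,v_0'(1^\pm).
\end{equation}
Suppose also that $s=0$ if $m\ge2$, and that $\eta(1)=0$ if $m\le1$. Then $\eta=0$ and $h=s=0$.
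\end{lemma}

The layer variable is $y=(r-1)/\delta$. We fix a small $b>0$ and a smooth function $U$ such that
\[
U'<0,\qquad |U''|\le\tfrac12,\qquad U(y)=3b-be^{y}\quad(y\le-1),\qquad U(y)=be^{-y}\quad(y\ge0).
\]
Then we fix $\kappa\ge3$ so large that the above properties and Lemma \ref{lem:limit} hold, $0<\theta<1$, and $\bar v^2-1<b/5$. In the rest of this section $\delta$ is small, and constants do not depend on $\delta$ unless this is indicated.

\subsection{The profile and the kinetics}

\begin{lemma}\label{lem:outer}
Equations \eqref{LS} with $\Lambda(a)=1-a$ and $S(a)=-\kappa a$ have a solution $(a_+,v_+)$ on $[1,\infty)$ such that $(a_+,a_+',v_+)\to(0,0,1)$ as $r\to\infty$ and
\[
\big|\partial_r^j\big(a_+-a_0-U(y)\big)\big|\le C\delta^{1-j}\quad(0\le j\le3),\qquad
|\partial_r^j(v_+-v_0)|\le C\delta^{1-j}\quad(0\le j\le2).
\]
\end{lemma}

Let $\chi_1$ be smooth and nondecreasing, equal to $0$ for $r\le1/4$ and to $1$ for $r\ge1/2$. We define
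\[
a_-=1-\bar v^2r^2+3b+\chi_1(r)\big(U(y)-3b\big),\qquad v_-=\bar vr,
\]
and
\[
(a,v)=\big(1-\chi_1(y)\big)(a_-,v_-)+\chi_1(y)(a_+,v_+).
\]
On $0\le y\le1$ the differences $a_+-a_-$ and $v_+-v_-$ are $O(\delta)$ in $C^3$ and $C^2$ respectively, as functions of $y$. Therefore $v>0$ for $r>0$ and, uniformly in $r$,
\begin{equation}\label{prof}
\begin{gathered}
a=a_0+U(y)+O(\delta),\qquad a^{(j)}=\delta^{-j}U^{(j)}(y)+O(\delta^{1-j})\quad(j=1,2,3),\\
v=v_0+O(\delta),\qquad v'=v_0'+O(\delta+e^{-|y|}),\qquad v''=O(\delta^{-1}).
\end{gathered}
\end{equation}
For the estimate of $v'$ in $y\ge1$ we have used $v'=-\kappa a-v/r+O(\delta)$.

\begin{proposition}\label{prop:kin}
There is a pair $(\lambda_0,\omega_0)$ satisfying \emph{(A)} for which $(a,v)$ defines, through \eqref{scaling}, a target pattern satisfying \emph{(S1)}. The functions $W(r)=-\Lambda'(a(r))$ and $\Sigma(r)=S'(a(r))$ are bounded uniformly in $\delta$, and
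\begin{equation}\label{WS}
W=W_0(y)+O(\delta),\qquad \Sigma=O(\delta)\ \text{ for }y\le-1,\qquad W=1,\ \Sigma=-\kappa\ \text{ for }y\ge1,
\end{equation}
where $W_0=U'''/U'$ is equal to $1$ for $|y|\ge1$.
\end{proposition}

\begin{proof}
By the formula for $a_-$ and by \eqref{prof}, $a'<0$ on $(0,1+2\delta]$. So \eqref{LS} defines $\Lambda$ and $S$ on $[a(1+2\delta),a(0)]$. On $[a(1+2\delta),a(1+\delta)]$ they equal $1-a$ and $-\kappa a$, and we extend them by these formulas down to $a=-1$. Since $e^{-1}-e^{-2}>1/5$, for $r\ge1+2\delta$ we have
\[
-1<a(r)\le be^{-2}+C\delta<be^{-1}-b/5-C\delta\le a(1+\delta).
\]
Hence \eqref{LS} holds for all $r>0$.

For $r\le1/4$ we have $\bar v^2r^2=a(0)-a$, and therefore
\[
\Lambda(a)=4\delta^2\bar v^2+(1-4\delta^4\bar v^2)(a(0)-a),\qquad S(a)=2\bar v-4\delta^2\bar v\,(a(0)-a).
\]
We extend $\Lambda$ and $S$ by these formulas up to $a(0)+1$. Then $\Lambda$ has a simple zero $a_c=a(0)+O(\delta^2)$, with $a_c>a(0)$. For $1/4\le r\le1+\delta$ we have $\Lambda(a(r))=v^2-U''(y)+O(\delta)$. This is positive, because $U''<0$ for $y\le-1$, while $|U''|\le1/2$ and $v^2\ge1-C\delta$ for $|y|\le1$. Thus $\Lambda>0$ on $[-1,a_c)$.

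Finally we extend $\Lambda$ and $S$ smoothly to $\R$, constant near $\pm\infty$, without creating new zeros of $\Lambda$. We take $\Omega>\sup|S|$. Then \eqref{scaling} defines smooth even functions satisfying (A). The pattern has $k=1$, $q=\kappa$ and $\ell=\delta^{-2}$, so (S1) holds.

Differentiating \eqref{LS} gives
\begin{equation}\label{diff}
Wa'=\delta^2\Big(a''+\frac{a'}r+\delta^2a'^2\Big)'-2vv',\qquad
\Sigma a'=\Big(v'+\frac vr+2\delta^2a'v\Big)' .
\end{equation}
For $|y|\le1$ we multiply by $\delta$ and use \eqref{prof} to get $W=W_0+O(\delta)$ and $\Sigma=O(1)$. For $1/4\le r\le1-\delta$ we have $a'=-2\bar v^2r-b\delta^{-1}e^y$, up to terms which are exponentially small in $1/\delta$ together with their derivatives. There the right hand sides of \eqref{diff} are $a'+O(\delta|a'|)$ and $O(\delta|a'|)$. For $r\le1/4$ and for $y\ge1$, the claims follow from the affine formulas.
\end{proof}

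\subsection{The spectrum}

We fix a smooth positive weight $\varrho(r)$, equal to $1$ for $r\le2$ and to $e^{-2r}$ for $r\ge3$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm given by the measure $f^2\varrho\,dx$, or by $f^2\varrho\,r\,dr$ for functions of $r$. This norm is equivalent to that of $X$. Its restriction to $r\le R$ is denoted by $\|\cdot\|_R$. Notice that $f=1+O(\delta^2)$ and $f'/f=O(\delta)$.

The amplitude equation is degenerate in one direction, given by the derivative of the profile. Let $\chi_0$ be a cut-off function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and set
\[
p(r)=\chi_0\big((r-1)/\sqrt\delta\big)\,a'(r).
\]
From \eqref{prof} we obtain
\begin{equation}\label{pest}
\begin{gathered}
C^{-1}\le\delta\|p\|^2\le C,\qquad \delta^2\|p'\|+\|(r-1)p\|+\int|r-1|^{1/2}|p|\,dr\le C\delta^{1/2},\\
\int|p|\,dr\le C,\qquad \lim_{\delta\to0}\ip vp=-3b\bar v .
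\end{gathered}
\end{equation}

\begin{lemma}\label{lem:coer}
There is $c_0>0$ such that, if $\beta(r)$ and $\beta'(r)$ have finite norm and $\ip\beta p=0$, then
\[
\delta^2\|\beta'\|^2+\ip{W\beta}{\beta}\ge c_0\big(\|\beta\|^2+\delta^2\|\beta'\|^2\big).
\]
\end{lemma}

\begin{proposition}\label{prop:spec}
If $\delta$ is small enough, the pattern of Proposition \ref{prop:kin} satisfies \emph{(S2)}.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to eigenvalues.}
Let $\chi_2(r)$ be smooth, equal to $0$ for $r\le3/2$ and to $1$ for $r\ge2$. For $\chi=1$ or $\chi=\chi_2$, integration by parts gives
\[
\re\ip{(-\Delta_f+2\kappa\chi v\partial_r)\psi}{\psi}=\|\nabla\psi\|^2+\ip{G\psi}\psi,\qquad
G=-\frac{\Delta_f\varrho}{2\varrho}-\kappa\frac{(rf^2\varrho\chi v)'}{rf^2\varrho}.
\]
The function $G$ is uniformly bounded, and $G=2\kappa-2+O(\delta+1/r)$ for $r\ge3$. Hence there is $R\ge3$, independent of $\delta$, such that
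\begin{equation}\label{garding}
\re\ip{(-\Delta_f+2\kappa\chi v\partial_r)\psi}{\psi}\ge\|\nabla\psi\|^2+2\|\psi\|^2-C\|\psi\|_R^2 .
\end{equation}

In the variables $u=(\psi,\xi)$, with $\psi=\eta+\kappa\xi$, the components of $\cL u$ are
\[
\Delta_f\psi-2\kappa v\psi_r+2(1+\kappa^2)v\xi_r,\qquad \Delta_f\xi-2v\psi_r+2\kappa v\xi_r-\delta^{-2}\xi,
\]
up to terms of order zero supported in $r\le2$. We use \eqref{garding} and integrate by parts the term containing $\xi_r\bar\psi$. This gives
\begin{align*}
-\re\ip{\cL u}u&\ge\|\nabla u\|^2+2\|\psi\|^2+\delta^{-2}\|\xi\|^2-C\|\xi\|\big(\|u\|+\|\nabla u\|\big)-C_\delta\|u\|_R^2\\
&\ge\|u\|^2-C_\delta\|u\|_R^2 .
\end{align*}
So $\cL-C_\delta\mathbf 1_{\{r\le R\}}$ has no spectrum in $\re\sigma>-1$, and $\cL$ is a relatively compact perturbation of it. Since $\cL$ is sectorial, its spectrum in $\re\sigma\ge-1/2$ consists of finitely many eigenvalues of finite multiplicity. It remains to exclude eigenfunctions with $\re\sigma\ge0$ outside the span of \eqref{kernel}, and Jordan chains at zero.

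Suppose that one of these exists along a sequence $\delta\to0$. Separating variables, we may take it of the form $(\delta^2\alpha(r),\eta(r))e^{im\varphi}$ with $m\ge0$. Let
\[
\Delta_m=\partial_r^2+\Big(\frac1r+2\delta^2a'\Big)\partial_r-\frac{m^2}{r^2},\qquad \cA_m=-\delta^2\Delta_m+W .
\]
Put $(\alpha_0,\eta_0)=(0,1)$, $(\alpha_1,\eta_1)=(a',v)$, and $(\alpha_m,\eta_m)=0$ for $m\ge2$. Then $(\alpha,\eta)$ is not a multiple of $(\alpha_m,\eta_m)$, and
\begin{align}
(\delta^2\sigma+\cA_m)\alpha+2v\eta'&=\delta^2s\alpha_m,\label{E1}\\
(\sigma-\Delta_m)\eta-2\delta^2v\alpha'+\Sigma\alpha&=s\eta_m,\label{E2}
\end{align}
where $s=0$ unless $\sigma=0$ and $m\le1$. Let $N=(1+|\sigma|+m^2)^{1/2}$. Passing to a subsequence, we are in one of two cases:
\begin{itemize}
\item[(I)] $N\to\infty$ and $s=0$;
\item[(II)] $m$ is fixed and $\sigma$ converges.
\end{itemize}
In case (II) with $m\le1$ we subtract a multiple of $(\alpha_m,\eta_m)$ so that $\eta(1)=0$. This only changes $s$. The constants below do not depend on $\sigma$ or $m$.

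\smallskip
\emph{Step 2: the amplitude.}
We claim that $\alpha=hp+\beta$, where $h\in\mathbb C$ and
\begin{equation}\label{beta}
\|\beta\|+\delta\|\beta'\|\le C\big(\|\eta'\|+\delta^{1/4}(|h|+|s|)\big).
\end{equation}
Let $K_*$ be a large constant. If $\delta N>K_*$, then $s=0$, and we take $h=0$. We pair \eqref{E1} with $\alpha$ and add the real part and the modulus of the imaginary part:
\[
\delta^2\big(\|\alpha'\|^2+\|m\alpha/r\|^2+|\sigma|\|\alpha\|^2\big)+\ip{W\alpha}\alpha\le C\big(\|\eta'\|+\delta^2\|\alpha'\|\big)\|\alpha\|.
\]
By \eqref{WS}, $\delta^2(|\sigma|+m^2/r^2)+W\ge1/2$ if $K_*$ is large enough, and \eqref{beta} follows.

If $\delta N\le K_*$, we choose $h$ so that $\ip\beta p=0$. The first identity in \eqref{diff} says that $\cA_1a'=-2vv'$. Hence $\cA_1p=-2\chi_0vv'$ up to a commutator, which is supported in $\sqrt\delta\le|r-1|\le2\sqrt\delta$ and is $O(\delta^{1/2})$ by \eqref{prof}. It follows that
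\begin{equation}\label{A1p}
\|\cA_1p\|\le C\delta^{1/4},\qquad \ip{\cA_1p}p=-2\ip{vv'}p+O(\delta^{1/2}).
\end{equation}
Using \eqref{pest} and $\delta m\le K_*$ we get
\begin{equation}\label{Amp}
\cA_mp=\delta^2(m^2-1)p+e_m,\qquad \|e_m\|\le C\delta^{1/4}.
\end{equation}
We pair \eqref{E1} with $\beta$ and take the real part. The multiples of $p$ drop out, the derivative of the weight contributes $O(\delta^2\|\beta'\|\|\beta\|)$, and $\|\delta^2\alpha_m\|\le C\delta^{3/2}$. So Lemma \ref{lem:coer} gives \eqref{beta}.

Still for $\delta N\le K_*$, we pair \eqref{E1} with $p$. The operator $\cA_m$ is symmetric on the support of $p$, where $\varrho=1$. By \eqref{beta}, \eqref{A1p} and \eqref{Amp},
\begin{equation}\label{solv}
h\Gamma+2\ip{vY}{p}=O\big(\delta^{1/4}(\|\eta'\|+|h|+|s|)\big),
\end{equation}
where
\[
Y=\eta'-hv',\qquad \Gamma=\delta^2\sigma\|p\|^2+\delta^2(m^2-1)\|p/r\|^2 .
\]
By \eqref{pest}, $\re\Gamma\ge-C\delta$ and $|\Gamma|\le C\delta N^2$. For large $N$ we also have $|\Gamma|\ge C^{-1}\delta N^2$.

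\smallskip
\emph{Step 3: the phase.}
We now set $\psi=\eta+\kappa\delta^2\chi_2\beta$ and
\[
E=\|\psi'\|^2+\|m\psi/r\|^2+(1+|\sigma|)\|\psi\|^2 .
\]
By \eqref{beta}, $\|\eta'-\psi'\|\le C\delta(E^{1/2}+|h|+|s|)$. Thus we may replace $\|\eta'\|$ by $E^{1/2}$ in \eqref{beta} and \eqref{solv}. In particular $E$, $h$ and $s$ cannot all vanish.

On the support of $\chi_2$ we have $\alpha=\beta$, $W=1$ and $\Sigma=-\kappa$. Adding $\kappa\chi_2$ times \eqref{E1} to \eqref{E2}, we find
\[
(\sigma-\Delta_m+2\kappa\chi_2v\partial_r)\psi=-h\Sigma p-(\Sigma+\kappa\chi_2)\beta+F,\qquad
\|F\|\le C\big(\delta E^{1/2}+\delta^{1/2}|h|+|s|\big).
\]
The factor $\Sigma+\kappa\chi_2$ vanishes for $r\ge2$. Let $J=[1/2,3/2]$. We pair the last equation with $\psi$. The real part is estimated by \eqref{garding}, and the imaginary part then controls $|\im\sigma|\|\psi\|^2$. This gives
\[
E\le C\Big(\|\psi\|_R^2+|h|\sup_J|\psi|+\|\beta\|\|\psi\|_R+\|F\|\|\psi\|\Big).
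\]
We have $\|\psi\|_R^2\le CE/N^2$, and hence $\sup_J|\psi|^2\le CE/N$. Also, $\delta\le K_*/N$ whenever $h\ne0$. By Young's inequality,
\begin{equation}\label{energy}
E\le C\big(\|\psi\|_R^2+N^{-1}|h|^2+|s|^2\big).
\end{equation}

On $J$ we have $\psi=\eta$ and $\delta^2p'=O(1)$, so \eqref{E2} reads
\begin{equation}\label{eta2}
\eta''=(\sigma+m^2/r^2)\eta+h\Sigma p+O\big(|\eta'|+|\beta|+\delta^2|\beta'|+|h|+|s|\big).
\end{equation}
The second identity in \eqref{diff} gives $v''=\Sigma p+O(1)$ on $J$. The singular term $h\Sigma p$ therefore cancels in $Y'$, and
\begin{equation}\label{Yprime}
\|Y'\|_{L^2(J)}\le C\big(NE^{1/2}+|h|+|s|\big).
\end{equation}
By \eqref{pest}, $\ip{vY}p=Y(1)\ip vp+O(\delta^{1/2}\|Y'\|_{L^2(J)})$. For $\delta N\le K_*$, equation \eqref{solv} thus becomes
\begin{equation}\label{solv2}
h\Gamma-\big(6b\bar v+o(1)\big)Y(1)=O\big(\delta^{1/2}NE^{1/2}+\delta^{1/4}(E^{1/2}+|h|+|s|)\big).
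\end{equation}

\smallskip
\emph{Step 4: case (I) is impossible.}
Here \eqref{energy} gives $E\le C|h|^2/N$. So $h\neq0$, which implies $\delta N\le K_*$, and we normalise $h=1$. Consider the functions $H_\delta(x)=N\eta(1+x/N)$ and $Y(1+x/N)$, for $|x|\le N/2$. The first is bounded in $H^1$. By \eqref{Yprime}, the second is bounded in $H^1$ on every bounded interval. Along a subsequence, $H_\delta$ converges weakly in $H^1_{\rm loc}$ to some $H\in H^1(\R)$, and $Y(1+x/N)$ converges locally uniformly to a continuous function $Y_*$.

In particular $Y(1)$ is bounded. By \eqref{solv2}, so is $\Gamma$. Hence $\delta N^2\le C$ and $\delta N\to0$. It follows that, for each $x_1>0$, the integral of $|p|$ over $|r-1|\ge x_1/N$ tends to zero. Passing to the limit in \eqref{eta2}, along a further subsequence, we get
\[
H''=\mu H\quad(x\ne0),\qquad \mu=\lim\,(\sigma+m^2)/N^2\ne0,\qquad \re\mu\ge0 .
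\]
So $H=H(0)e^{-\sqrt\mu|x|}$ and $H'(0^+)+H'(0^-)=0$. By \eqref{prof}, $Y_*=H'-v_0'(1^\pm)$ for $\pm x>0$. Averaging the two limits at $x=0$ gives $Y_*(0)=-\bar v(1-\theta)/2$. Now \eqref{solv2} yields
\[
\Gamma\longrightarrow-3b\bar v^2(1-\theta)<0,
\]
which contradicts $\re\Gamma\ge-C\delta$.

\smallskip
\emph{Step 5: case (II) is impossible.}
We normalise $E+|h|^2+|s|^2=1$. Along a subsequence, $(\sigma,h,s)\to(\sigma_*,h_*,s_*)$ and $\psi e^{im\varphi}\to\eta_*e^{im\varphi}$, weakly in the weighted $H^1$ space and strongly in $L^2_{\rm loc}$. The function $\eta$ has the same limit as $\psi$. By \eqref{energy}, $(\eta_*,h_*,s_*)\ne0$.

Away from $r=1$, the function $\alpha=\beta$ is bounded in $L^2_{\rm loc}$. By \eqref{E1} and \eqref{WS} it converges weakly there to $-2v_0\eta_*'$. Then \eqref{E2} gives $(\sigma_*-\cP_m)\eta_*=s_*z_m$ for $r\ne1$. By \eqref{Yprime}, $Y$ converges uniformly on $J$ to a continuous function, which equals $\eta_*'-h_*v_0'$ for $r\neq1$. Since $\Gamma\to0$, \eqref{solv2} shows that this function vanishes at $r=1$.

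Thus $(\eta_*,h_*,s_*)$ is a nontrivial solution of \eqref{limit}, with $s_*=0$ if $m\ge2$ and $\eta_*(1)=0$ if $m\le1$. This contradicts Lemma \ref{lem:limit}.
\end{proof}

\subsection{Perturbation of the kinetics}\label{sub:open}

We now fix $\delta$ and finish the proof of Theorem \ref{main}(i). Let $C_\infty$ be the space of continuous functions on $[0,\infty)$ with a finite limit at infinity. Consider the Banach space of triples $(F,v,\Omega)$ with $F,F',F'',v,v'\in C_\infty$ and $F'(0)=v(0)=0$. With $F=\log f$, problem \eqref{ode}--\eqref{bc} asks for a zero of the map
\[
(F,v,\Omega)\mapsto\Big(F''+\frac{F'}r+F'^2+\lambda(e^F)-v^2,\ \ v'+\frac vr+2F'v+\Omega-\omega(e^F)\Big)\in C_\infty^2 .
\]
Near our solution, which has $f<1$, this map is $C^1$ jointly in $(F,v,\Omega)$ and in $(\lambda,\omega)\in C^2[0,2]^2$. Its derivative with respect to $(F,v,\Omega)$ is
\begin{equation}\label{der}
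(\xi,\eta',\Omega_1)\mapsto\cL(\xi,\eta)+\Omega_1(0,1).
\end{equation}
Since $\eta$ grows at most linearly, $(\xi,\eta)$ lies in the domain of $\cL$. By (S2), zero is a semisimple eigenvalue and the radial kernel is spanned by $(0,1)$. Hence \eqref{der} is injective.

It is also onto. For a given right hand side, the solutions regular at $r=0$ form an affine plane, parametrised by $(\xi(0),\Omega_1)$. As $r\to\infty$, the matrix of the first order system for $(\xi,\xi',\eta')$ tends to a matrix with characteristic polynomial
\begin{equation}\label{char}
\rho^3+(4k^2-\ell)\rho+2kq\ell .
\end{equation}
The roots have zero sum and negative product, so one is negative and two have positive real part. The system therefore has an exponential dichotomy near infinity, and convergence of the solution amounts to two affine conditions on $(\xi(0),\Omega_1)$. Their linear part is injective, because \eqref{der} is, so they can be met.

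The implicit function theorem now gives a solution of \eqref{ode}--\eqref{bc} for all $(\lambda,\omega)$ near $(\lambda_0,\omega_0)$, and $A_*$ is smooth by elliptic regularity. The conditions $\Omega>0$ and (S1) are open. The positivity of $v$ persists because $v'(0)>0$ and $k>0$. The coefficients of $\cL$ change little in the uniform norm, and its principal part does not change. So the spectrum in $\re\sigma\ge-\nu/2$ still has total multiplicity three, and the functions \eqref{kernel} account for all of it. This proves (S2). \qed

\subsection{Proofs of the technical lemmas}\label{sub:lemmas}

\subsubsection{Proof of Lemma \ref{lem:limit}}
In this proof constants are independent of $\kappa$. On $r>1$ the equation $\cP_m\eta=\sigma\eta$ has the solutions $K_m(zr)/K_0(\kappa r)$ and $I_m(zr)/K_0(\kappa r)$, where $z=\sqrt{\kappa^2+\sigma}$. The second grows too fast to be in $X$. On $r<1$ the only admissible solution is $I_m(\sqrt\sigma\,r)$, or $r^m$ if $\sigma=0$. For $\re\sigma\ge0$ neither admissible solution vanishes at $r=1$.

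Let $\Phi(r,\sigma)$ be the admissible solution on both sides, normalised by $\Phi(1,\sigma)=1$, and set
\[
n_-=\Phi'(1^-,\sigma),\qquad n_+=-\Phi'(1^+,\sigma),\qquad D_m(\sigma)=\theta^{-1}n_+-n_- .
\]
By \eqref{theta}, the conditions at $r=1$ in \eqref{limit} imply
\begin{equation}\label{trans}
\theta^{-1}\eta'(1^+)+\eta'(1^-)=0 .
\end{equation}
For $\eta=\Phi$ this means $D_m(\sigma)=0$. The solutions $z_0$ and $z_1$ show that $D_0(0)=D_1(0)=0$. We claim that, for large $\kappa$, these zeros are simple and the functions $D_m$ have no others in $\re\sigma\ge0$.

Let $j_{m,i}$ be the positive zeros of the Bessel function $J_m$. It is classical \cite{Wa} that
\[
n_-=m+\sum_{i\ge1}\frac{2\sigma}{\sigma+j_{m,i}^2},\qquad \sum_{i\ge1}\frac1{j_{m,i}^2}=\frac1{4(m+1)},\qquad j_{m,i}\ge i .
\]
Hence $|n_-|\le CN$, where again $N^2=1+|\sigma|+m^2$. On the other side, integration by parts gives
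\[
n_+=\int_1^\infty\Big(|\Phi'|^2+\Big(\sigma+\frac{m^2}{r^2}\Big)|\Phi|^2\Big)\frac{K_0(\kappa r)^2}{K_0(\kappa)^2}\,r\,dr .
\]
Let $N\ge2$ and $d=\min(1/\kappa,1/N)$. The weight in this integral is bounded below on $[1,1+d]$. Since $\re\sigma\ge0$, we get
\[
1=|\Phi(1,\sigma)|^2\le C\int_1^{1+d}\big(d|\Phi'|^2+d^{-1}|\Phi|^2\big)\,dr\le\frac{C|n_+|}{dN^2}.
\]
Thus $\theta^{-1}|n_+|\ge C^{-1}N\min(N,\kappa)$. Consequently there is $N_0$ such that $D_m(\sigma)\ne0$ whenever $N\ge N_0$ and $\kappa\ge N_0$.

For bounded $N$ we use the expansion
\[
-\frac{zK_m'(z)}{K_m(z)}=z+\frac12+\frac{4m^2-1}{8z}+O(z^{-2}),
\]
which gives $n_+=(\sigma+m^2)/(2\kappa)+O(\kappa^{-2})$. So, as $\kappa\to\infty$, locally uniformly in $\re\sigma>-1$,
\[
D_m(\sigma)\to D_m^\infty(\sigma)=m^2-m+\sigma\Big(1-\sum_i\frac2{\sigma+j_{m,i}^2}\Big).
\]
For real $\sigma\ge0$ the bracket is at least $1/2$. Moreover,
\[
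\im D_m^\infty(\sigma)=\im\sigma\,\Big(1-\sum_i\frac{2j_{m,i}^2}{|\sigma+j_{m,i}^2|^2}\Big),
\]
and this bracket is at least $1/2$ for $\re\sigma\ge0$. Hence the only zeros of the functions $D_m^\infty$ in $\re\sigma\ge0$ are simple zeros at $\sigma=0$ for $m=0,1$. The claim follows from Hurwitz's theorem.

This proves the lemma for $m\ge2$. Let $m\le1$. If $\sigma\ne0$, then $\eta-sz_m/\sigma$ is a multiple of $\Phi$ satisfying \eqref{trans}, so it vanishes. Evaluating at $r=1$ gives $s=0$. If $\sigma=0$, then $\eta=-sz_m(1)\partial_\sigma\Phi(\cdot,0)$, because both sides are admissible, solve the same equation and vanish at $r=1$. Now \eqref{trans} gives $sD_m'(0)=0$, so again $s=0$. In both cases $\eta=0$, and then $h=0$. \qed

\subsubsection{Proof of Lemma \ref{lem:outer}}
Put $g=\delta^2a'$ and $w=v+\kappa g$, and write $a=a_0+U(y)+\tilde a$ and $w=v_0+\tilde w$. Since $U''=U$ for $y\ge0$, the equations are equivalent to
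\begin{align*}
\tilde w'-(2\kappa v_0-1/r)\tilde w&=\kappa\tilde w^2-(1+\kappa^2)g(2w-\kappa g),\\
-\delta^2\tilde a''+\tilde a+2v_0\tilde w&=\delta^2a_0''-\tilde w^2+\kappa g(2w-\kappa g)+g/r+g^2,
\end{align*}
where $g=\delta^2a_0'+\delta U'(y)+\delta^2\tilde a'$. We impose $\tilde a(1)=0$, require $\tilde a$, $\tilde a'$ and $\tilde w$ to vanish at infinity, and use the norm $\|\tilde a\|_\infty+\delta\|\tilde a'\|_\infty+\|\tilde w\|_\infty$.

The linear operator on the left has an inverse, bounded uniformly in $\delta$, on continuous functions vanishing at infinity. Indeed, $2\kappa v_0-1/r\ge1$, so the first equation can be integrated from infinity. The second is then solved with the kernel $(2\delta)^{-1}(e^{-|r-\rho|/\delta}-e^{-(r+\rho-2)/\delta})$.

The right hand sides are $O(\delta)$ at $(\tilde a,\tilde w)=0$, and their Lipschitz constant on a ball of radius $O(\delta)$ is $O(\delta)$. The contraction principle gives a solution of norm $O(\delta)$. The second equation then gives $\tilde a''=O(\delta^{-1})$. From \eqref{LS} we get $v'=O(1)$ and $v''=O(\delta^{-1})$. Differentiating the second equation gives $\tilde a'''=O(\delta^{-2})$. \qed

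\subsubsection{Proof of Lemma \ref{lem:coer}}
As $W$ is bounded, it is enough to bound the form from below by a positive multiple of $\|\beta\|^2$. If this fails, there are $\delta\to0$ and functions $\beta$ orthogonal to $p$, with $\|\beta\|=1$, on which the form is at most $o(1)$. Along a subsequence, $\sqrt\delta\,\beta(1+\delta y)$ converges weakly in $H^1_{\rm loc}$ to some $B\in H^1(\R)$ with $\int|B|^2\le1$. Since $W_0-1$ has compact support, \eqref{WS} gives
\[
0\ge1+\int\big(|B'|^2+(W_0-1)|B|^2\big)\,dy=\Big(1-\int|B|^2dy\Big)+\int U'^2\,\big|(B/U')'\big|^2dy .
\]
So $B$ is a nonzero multiple of $U'$. But $\delta p(1+\delta y)\to U'$ in $L^2(dy)$, so the orthogonality gives $\int BU'\,dy=0$. This is a contradiction. \qed

\section{Nonlinear stability: proof of Theorem \ref{main}(ii)}\label{sec:nonlin}

We fix one of the patterns just constructed. Condition (S2) gives exponential decay in an expanding disc, as long as the perturbation stays uniformly small. Outside this disc we reduce the problem to a scalar inequality and apply the maximum principle. A reduction to a scalar phase equation is also central in de Rijk's treatment of bounded perturbations of one-dimensional wave trains \cite{dR}.

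We shall use that, for all $j\ge0$,
\begin{equation}\label{symbol}
\partial_r^j(f-f_\infty,\,v-k)=O(r^{-j-1})\qquad\text{as } r\to\infty .
\end{equation}
To see this, write \eqref{ode} as a first order system for $Z=(\log f,f'/f,v)$. It is autonomous up to a linear term with a factor $1/r$, and $Z(\infty)$ is a hyperbolic equilibrium by \eqref{char}. By induction, $\partial_r^j(Z-Z(\infty))$ is a bounded solution of a linear system with an exponential dichotomy and a forcing term $O(r^{-j-1})$. This gives \eqref{symbol}.

\subsection{Decay near the centre}

Let $B=e^{-i\Omega t}A$. The functions $A_\gamma$ are equilibria of the equation for $B$, and they depend smoothly on $\gamma$ in the uniform norm.

\begin{lemma}\label{lem:core}
There are $\eps_1,c,C>0$, independent of $T\in(0,\infty]$, with the following property. If $\|B(t)-A_*\|_\infty\le\eps_1$ for $0\le t<T$, then there is $\gamma$ such that $|\gamma|\le C\eps$ and $\|B(t)-A_\gamma\|_X\le C\eps e^{-2ct}$ for $0\le t<T$.
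\end{lemma}

\begin{proof}
The linearisation $\tilde\cL$ at $A_*$ is conjugate to $\cL$. Let $\Pi$ be its spectral projection at zero. By (S2), the range of $\Pi$ is the tangent space to the family $A_\gamma$, and $e^{t\tilde\cL}(1-\Pi)$ decays exponentially in $X$. The implicit function theorem gives $B=A_{\gamma(t)}+w$, with $\Pi w=0$ and $|\gamma(t)|+\|w\|_\infty\le C\|B(t)-A_*\|_\infty$. Then
\[
w_t+(D_\gamma A_\gamma)\dot\gamma=\tilde\cL w+\mathcal N,\qquad |\mathcal N|\le C\eps_1|w|\quad\text{pointwise}.
\]
Applying $\Pi$ gives $|\dot\gamma|\le C\eps_1\|w\|_X$. For small $\eps_1$, Duhamel's formula and Gronwall's lemma give $\|w\|_X\le C\eps e^{-2ct}$ for some $c>0$. We take $\gamma=\lim_{t\to T}\gamma(t)$.
\end{proof}

From now on $T$ is the largest time for which the hypothesis of the lemma holds. If $\eps$ is small, then $T>1$. We move the origin to the centre of $A_\gamma$ and write
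\[
B=A_\gamma e^{\xi-i\eta},\qquad \psi=\eta+q\xi,\qquad u=(\psi,\xi).
\]
The difference $B-A_\gamma$ solves a linear heat system with a bounded potential, whose derivatives are bounded for $t\ge1/2$. Local parabolic estimates and Lemma \ref{lem:core} therefore give, for $j\le3$, $1\le t<T$ and any $t_0\ge1$,
\begin{equation}\label{cone}
|\nabla^ju|\le C\eps e^{-ct}\quad\text{if }|x|\le ct,\qquad |\nabla^ju|\le C(t_0)\eps\quad\text{if }t\le t_0 .
\end{equation}

\subsection{The far field}

Let $V=v(r)x/r$ and $\mu=1+q^2$. Equations \eqref{pert} take the form
\begin{equation}\label{far}
\begin{split}
(\partial_t-\Delta)\psi&=-2qV\cdot\nabla\psi+2\mu V\cdot\nabla\xi+R_1,\\
(\partial_t-\Delta+\ell)\xi&=-2V\cdot\nabla\psi+2qV\cdot\nabla\xi+R_2 .
\end{split}
\end{equation}
By \eqref{symbol}, each $R_i$ is a sum of terms of three kinds:
\begin{itemize}
\item linear terms in $\xi$ and $\nabla u$, whose coefficients have $j$-th derivatives of order $(1+r)^{-j-1}$;
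\item quadratic forms in $\nabla u$ with constant coefficients;
\item terms $H(f(r),\xi)\xi^2$ with $H$ smooth.
\end{itemize}

Let $L(t)=t^{2/5}$. For $1\le T'<T$, taking suprema over $1\le t\le T'$, we define
\begin{gather*}
M_0=\sup_t\|u\|_\infty,\qquad M_1=\sup_t\sum_{j=0}^3L^j\|\nabla^ju\|_\infty,\\
M=M_1+\sup_t\sum_{j=0}^2L^{j+1}\|\nabla^j\xi\|_\infty .
\end{gather*}
The exponent $2/5$ is chosen so that $L^2=o(t)$ while $L^{-3}$ is integrable at infinity.

\begin{proposition}\label{prop:far}
If $M\le1$ and $t_0$ is large enough, then
\begin{align}
M_1&\le C(M_0+\eps),\label{b1}\\
M&\le C(M_1+\eps+M^2),\label{b2}\\
M_0&\le C(t_0)\eps+Ct_0^{-1/5}M.\label{b3}
\end{align}
The constants do not depend on $T$ or $T'$, and only $C(t_0)$ depends on $t_0$.
\end{proposition}

\begin{proof}[End of the proof of Theorem \ref{main}]
Fixing $t_0$ large, we deduce that $M\le C(\eps+M^2)$ whenever $M\le1$. The quantity $M$ is continuous in $T'$, and it is $O(\eps)$ for $T'=1$. So, for small $\eps$, we have $M\le C\eps$ for all $T'<T$. Together with the standard bound on $[0,1]$, this gives $\|B(t)-A_*\|_\infty\le C\eps\le\eps_1/2$ on $[0,T)$. Hence $T=\infty$ and \eqref{res1} holds. Estimate \eqref{res2} follows from \eqref{cone}, after decreasing $c$, and \eqref{res3} follows from $M\le C\eps$.
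\end{proof}

\subsection{Proof of Proposition \ref{prop:far}}

\subsubsection{Proof of \eqref{b1}}
By \eqref{cone}, it is enough to consider a point $(x_1,t_1)$ with $|x_1|\ge ct_1$ and $t_1$ larger than a fixed constant. Let $L=L(t_1)$ and $e=x_1/|x_1|$. We use coordinates moving with the group velocity,
\[
x=x_1+2qk(t-t_1)e+Ly,\qquad t=t_1+L^2\tau,\qquad |y|\le1,\quad -1\le\tau\le0,
\]
and write $D=\nabla_y$, $\partial_e=e\cdot D$ and $\zeta=L\xi$. Since $L^2=o(t_1)$, on this cylinder we have $t\ge t_1/2$ and $|x|\ge ct_1/2$, and $L(V-ke)$ is bounded together with its $y$-derivatives. System \eqref{far} becomes
\begin{align*}
\psi_\tau-\Delta_y\psi&=2k\mu\,\partial_e\zeta+F_1,\\
\xi_\tau-\Delta_y\xi&=-\ell L\zeta-2kL\,\partial_e\psi+4qkL\,\partial_e\xi+F_2 .
\end{align*}
Here $F_1$ and $F_2$ consist of linear terms in $(Du,\zeta)$, quadratic forms in $Du$, and terms $H(f,\zeta/L)\zeta^2$, all with uniformly smooth coefficients.

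Since $M\le1$, the derivatives $D^iu$ with $i\le3$ and $D^i\zeta$ with $i\le2$ are bounded. When $F_1$ and $F_2$ are differentiated at most five times, each product contains at most one factor outside this list. Hence
\[
|D^jF_1|+|D^jF_2|\le C\sum_{i\le j}\big(|D^{i+1}u|+|D^i\zeta|\big),\qquad 0\le j\le5 .
\]

Let $\hat u=(\hat\psi,\hat\xi)$ be a $y$-derivative of $u$ of order $j\le5$, let $\hat\zeta=L\hat\xi$, and let $\chi(y,\tau)$ be a cut-off function. We multiply the differentiated equations by $\chi^2\hat\psi$ and $\mu\chi^2\hat\xi$, add, and integrate by parts:
\begin{multline*}
\frac12\frac d{d\tau}\int\chi^2(\hat\psi^2+\mu\hat\xi^2)
+\int\chi^2\big(|D\hat\psi|^2+\mu|D\hat\xi|^2+4k\mu\,\hat\zeta\,\partial_e\hat\psi+\mu\ell\hat\zeta^2\big)\\
\le C\int\chi|\hat u|\Big(|\hat u|+\sum_{i\le j}\big(|D^{i+1}u|+|D^i\zeta|\big)\Big).
\end{multline*}
The constant does not depend on $L$, because $\int\chi^2L\hat\xi\,\partial_e\hat\xi=-\int\chi(\partial_e\chi)\hat\xi\hat\zeta$. The quadratic form on the left is positive definite, because $4k^2\mu<\ell$ by (S1).

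We sum over the derivatives of order $j$ and use Young's inequality. For nested cylinders $Q_j=\{|y|\le\rho_j,\ -\rho_j\le\tau\le0\}$ with $\rho_j=1-j/12$, we obtain
\[
\int_{|y|\le\rho_{j+1}}|D^ju(y,0)|^2+\iint_{Q_{j+1}}\big(|D^{j+1}u|^2+|D^j\zeta|^2\big)
\le C\iint_{Q_j}\Big(\sum_{i\le j}|D^iu|^2+\sum_{i<j}|D^i\zeta|^2\Big).
\]
By induction on $j$, the norm of $u(\cdot,0)$ in $H^5(|y|<1/2)$ is at most $CM_0$. In two dimensions $H^5\subset C^3$, and \eqref{b1} follows.

\subsubsection{Proof of \eqref{b2}}
Let $j\le2$. The $j$-th derivatives of the right hand side of the second equation in \eqref{far} are bounded by $C(M_1+M^2)L^{-j-1}$ for $|x|\ge ct$, and by $C\eps e^{-ct}$ for $|x|\le ct$. The semigroup generated by $\Delta-\ell$ has norm $e^{-\ell t}$ in $L^\infty$. So Duhamel's formula, starting at $t=1$, gives $\|\nabla^j\xi\|_\infty\le C(M_1+\eps+M^2)L^{-j-1}$.

\subsubsection{Proof of \eqref{b3}}
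We work in the region $|x|\ge ct$, $t_0\le t\le T'$. There $|\nabla V|\le C/t$ and $t^{-1}L^{-1}\le L^{-3}$. From the definition of $M$,
\[
|R_1|+|R_2|\le C\big(|\nabla\psi|^2+\xi^2\big)+CML^{-3},\qquad |\nabla R_2|\le CML^{-3}.
\]
The second equation in \eqref{far} therefore gives
\begin{align}
(\partial_t-\Delta)(V\cdot\nabla\xi)&=-\ell\,V\cdot\nabla\xi-2V\otimes V:\nabla^2\psi+O(ML^{-3}),\label{c1}\\
(\partial_t-\Delta)\xi^2&\le-\ell\xi^2+C|\nabla\psi|^2+CML^{-3}.\label{c2}
\end{align}
For a large constant $K$ we set
\[
\Psi_\pm=\pm\Big(\psi+\frac{2\mu}\ell V\cdot\nabla\xi\Big)+K\xi^2 .
\]
The first and second spatial derivatives of $\Psi_\pm\mp\psi$ are $O(ML^{-3})$. By \eqref{c1}, the first correction cancels the term $2\mu V\cdot\nabla\xi$ in the equation for $\psi$. By \eqref{c2}, the second absorbs the term $C\xi^2$ in the bound for $R_1$. Finally, $|\nabla\psi|^2\le|\nabla\psi|\le|\nabla\Psi_\pm|+CML^{-3}$. We arrive at
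\[
\partial_t\Psi_\pm-\Big(\mathrm{Id}-\frac{4\mu}\ell V\otimes V\Big):\nabla^2\Psi_\pm\le C|\nabla\Psi_\pm|+CMt^{-6/5}.
\]

By (S1), the matrix on the left is uniformly positive definite in our region if $t_0$ is large. The functions $\Psi_\pm$ are bounded, and by \eqref{cone} they are at most $C(t_0)\eps$ on the parabolic boundary of the region. The maximum principle gives
\[
\Psi_\pm\le C(t_0)\eps+CM\int_{t_0}^\infty t^{-6/5}\,dt\le C(t_0)\eps+Ct_0^{-1/5}M .
\]
In the same region $|\xi|+|\Psi_\pm\mp\psi|\le Ct_0^{-2/5}M$, and outside it \eqref{cone} applies. This proves \eqref{b3}. \qed

\end{document}
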